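\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pto}{\stackrel{p}{\to}}
\newcommand{\wto}{\stackrel{w}{\to}}
\allowdisplaybreaks

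\title{A Short Proof of the Limit Theory for\\ Spectral-Risk Portfolio Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou and Yuan recently found the limiting distribution of portfolio weights
that minimize an empirical spectral risk under estimated linear constraints.
They also showed that, for normal scale-mixture returns, the efficient
spectral measure can be learned from the same sample at no first-order cost.
We give one elementary argument for both theorems. At a nonrandom portfolio,
the gradient of empirical conditional value-at-risk is a partial sum of the
returns sorted by loss, and Doob's inequality suffices to linearize it. A
quantile coupling passes from one confidence level to a data-dependent mixture
of levels, and convexity passes from gradients to minimizers. The proof uses
no entropy bounds, Donsker theorems or epi-convergence. It also removes a
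bounded-density hypothesis from the general theorem.
\end{abstract}

\section{Introduction}

The large-sample behavior of a convex minimization problem can often be read
from the slope of its criterion at a few nonrandom points. This is most useful
when the slope is a simpler statistic than the criterion. Spectral risk
measures are a case in point. Their empirical values involve a continuum of
estimated quantiles, while their empirical gradients are weighted sums of
sorted observations.

A spectral risk measure is a mixture of conditional values-at-risk (CVaRs)
over confidence levels \citep{acerbi2002}. \citet{zy2026} study the portfolio
that minimizes its empirical version, and their theory rests on two main
results. Their Theorem~3.3 covers general returns and linear constraints
estimated from the sample, and identifies the root-$T$ limit of the weights as
the solution of a random quadratic program. Their Theorem~6.2 covers normal
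scale mixtures, and shows that an estimated efficiency-optimal spectral measure
yields the same limit as the true one.

Their proof of the first result uses a Glivenko--Cantelli preservation theorem,
a bracketing Donsker theorem, an almost sure representation, a uniform
second-order expansion in the empirical quantiles, convergence of random
feasible sets, and epi-convergence in distribution. The second result requires
another pass through the argument, with a process indexed by the confidence
level. We prove both theorems in full without these tools, by means of three
observations.

First, the gradient has to be studied only along nonrandom sequences of
portfolios. Along such a sequence the losses have no ties, and the gradient of
empirical CVaR is a partial sum in a single ordering of the sample. One maximal
inequality for random walks controls it.

Second, a random spectral measure calls for no uniform limit theory in the
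confidence level. If two nearby measures are coupled through their quantile
functions, the two mixtures can be compared one level at a time, and bounded
convergence adds up the errors. Fixed and estimated measures are thus treated
together.

Third, the estimated constraints can be handled by a direct comparison. We
construct a feasible point near the solution of the quadratic program and show
that every feasible point on a small sphere around it is worse. This gives
existence, consistency, the rate and the limit at once.

The closest earlier work is \citet{zy2026}, to whom the two theorems and the
efficiency functional are due. Our calculations for elliptical returns are
condensed versions of theirs. For a single CVaR level with a dualized return
constraint, asymptotic normality appears in \citet{elkaroui2011}, and
non-Gaussian limits under inequality constraints go back at least to
\citet{shapiro1989} and \citet{geyer1994}. Sample gradients of CVaR and of
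distortion risk measures are studied by \citet{hong2009} and
\citet{glynn2021}, and \citet{le2026} proves consistency of empirical
spectral-risk subgradients. The partial sums we use are the sums of induced
order statistics of \citet{bhattacharya1974}. The choice of weights across
quantile levels has a counterpart in composite quantile regression
\citep{zou2008,bradic2011}.

On the technical side, the plan of linearizing a rank statistic and then
appealing to convexity is borrowed from rank regression
\citep{jureckova1969,jaeckel1972,heiler1988}. The comparison on a sphere adapts
the argmin lemma of \citet{hjort1993} to a random feasible set. Beyond the law
of large numbers and the finite-dimensional central limit theorem, the
probabilistic inputs are Doob's $L^2$ inequality and the convexity lemma of
\citet{andersen1982} and \citet{pollard1991}. Both are stated in
Appendix~\ref{app:aux}. No result of \citet{zy2026} is assumed.

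Section~\ref{sec:setup} fixes notation. Section~\ref{sec:general} states the
general limit theorem, for a spectral measure that may be random.
Section~\ref{sec:adaptive} deduces oracle adaptivity, and
Section~\ref{sec:conclusion} closes with some comments. The proofs are in the
appendices.

\section{Spectral Risk Measures and Empirical Portfolios}
\label{sec:setup}

Let $r,r_1,\ldots,r_T$ be i.i.d.\ return vectors in $\R^N$ with mean $\mu$.
The dimension $N$ is fixed and $T\to\infty$. A portfolio $w\in\R^N$ has loss
$X_w=-w^\top r$, with distribution function $F_w$ and $\alpha$-quantile
$z(w,\alpha)$. Its CVaR at level $\alpha\in(0,1)$ is
\begin{equation}\label{eq:cvar}
C_\alpha(w)=\frac1{1-\alpha}\int_\alpha^1 z(w,s)\dd s
=\min_{z\in\R}\Big\{z+\frac{\E(X_w-z)_+}{1-\alpha}\Big\},
\end{equation}
and the minimum is attained at $z(w,\alpha)$. This holds for every integrable
loss, including discrete ones \citep{rockafellar2002}, and it shows that
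$C_\alpha$ is convex. Let $\hat C_\alpha$ be the same function computed from
the empirical distribution of $r_1,\ldots,r_T$.

Fix $u\in(0,1/2)$, and let $\cM$ be the set of probability measures on
$[u,1-u]$, with the weak topology. For $m\in\cM$, the population and empirical
spectral risks are the convex functions
\[
\rho_m(w)=\int C_\alpha(w)\dd m(\alpha),
\qquad
\hat\rho_m(w)=\int\hat C_\alpha(w)\dd m(\alpha).
\]

We write $\P f=\E f(r)$, $\P_Tf=T^{-1}\sum_if(r_i)$ and
$\G_T=\sqrt T(\P_T-\P)$. For a square-integrable vector function $f$, the
symbol $\G f$ denotes the centered Gaussian limit of $\G_Tf$. We only need it
for finitely many functions at a time. The $L^2(\P)$ norm is $\|\cdot\|_{L^2}$.

\section{General Asymptotic Theory}
\label{sec:general}

This section first describes the gradient of spectral risk and its sampling
error. It then turns that description into a limit theorem for constrained
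minimizers.

\subsection{Population and Empirical Gradients}

\begin{ass}\label{ass:density}
We have $\E\|r\|^2<\infty$. For $w\ne0$, the loss $X_w$ has a positive density
$p_w$, and the functions $p_w(z)$, $\E[r\mid X_w=z]$ and
$\E[rr^\top\mid X_w=z]$ are continuous in $(w,z)$.
\end{ass}

These conditions are among those in Assumption~1 of \citet{zy2026}. For
$w\ne0$, the rank $\tau_w=F_w(X_w)$ is uniform on $(0,1)$. Put
\[
a(w,\alpha)=-\E\big[r\mid X_w=z(w,\alpha)\big].
\]
The following formulas are known; see \citet{gourieroux2000} and
\citet{zy2026}. We include a short derivation.

\begin{lem}[Population derivatives]\label{lem:deriv}
Under Assumption~\ref{ass:density}, for $w\neq0$ and $\alpha\in(0,1)$, we have
$\nabla_wz(w,\alpha)=a(w,\alpha)$ and
\begin{align}
(1-\alpha)\nabla C_\alpha(w)
&=-\E\big[r\,\one\{\tau_w>\alpha\}\big]=\int_\alpha^1a(w,s)\dd s,
\label{eq:grad}\\
(1-\alpha)\nabla^2C_\alpha(w)
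&=p_w\big(z(w,\alpha)\big)\operatorname{Cov}\big(r\mid X_w=z(w,\alpha)\big).
\notag
\end{align}
All these derivatives are continuous in $(w,\alpha)$, and $\tau_w$ is
continuous in $w$ for each $r$.
\end{lem}

Fix $w_*\neq0$, write $\tau_*=\tau_{w_*}$ and $a_\alpha=a(w_*,\alpha)$, and
define the scores
\begin{equation}\label{eq:score}
\psi_\alpha(r)=a_\alpha-\frac{(r+a_\alpha)\one\{\tau_*>\alpha\}}{1-\alpha},
\qquad
\psi_m=\int\psi_\alpha\dd m(\alpha).
\end{equation}
The next result contains all the probabilistic work. Here and below, $\hat m$
may depend on the sample in any way.

\begin{prop}[Linearization of the empirical gradient]\label{prop:linear}
Let Assumption~\ref{ass:density} hold, let $w_T\to w_*$ be nonrandom and
nonzero, and let $\hat m\pto m$ in $\cM$. Then $\hat\rho_{\hat m}$ is almost
surely differentiable at $w_T$, and
\[
\sqrt T\,\big\{\nabla\hat\rho_{\hat m}(w_T)-\nabla\rho_{\hat m}(w_T)\big\}
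=\G_T\psi_m+o_p(1).
\]
\end{prop}

\subsection{Minimization under Estimated Linear Constraints}

Let $\cE$ and $\cI$ be disjoint finite index sets, and let $f_j:\R^N\to\R^N$ be
square integrable for $j\in\cE\cup\cI$. For $m\in\cM$, the population problem
is
\begin{equation}\label{eq:pop}
\min_w\ \rho_m(w)
\quad\text{subject to}\quad
(\P f_j)^\top w=b_j\ \ (j\in\cE),\qquad
(\P f_j)^\top w\le b_j\ \ (j\in\cI).
\end{equation}
A deterministic constraint corresponds to a constant $f_j$. The empirical
problem with spectral measure $\hat m$ is
\begin{equation}\label{eq:emp}
\min_w\ \hat\rho_{\hat m}(w)
\quad\text{subject to}\quad
(\P_Tf_j)^\top w=b_j\ \ (j\in\cE),\qquad
(\P_Tf_j)^\top w\le b_j\ \ (j\in\cI).
\end{equation}

Let $w_*\ne0$ solve \eqref{eq:pop}. Let $B(r)$ be the matrix whose rows are
$f_j(r)^\top$ for the equalities and for the inequalities that bind at $w_*$.
Set $A=\P B$. The Karush--Kuhn--Tucker conditions give a multiplier $\eta$,
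nonnegative on the inequalities, with
\begin{equation}\label{eq:kkt}
\nabla\rho_m(w_*)+A^\top\eta=0.
\end{equation}
Split the binding inequalities into $\cI_+$, where $\eta_j>0$, and $\cI_0$,
where $\eta_j=0$. Define $H=\nabla^2\rho_m(w_*)$ and
\begin{align*}
\cT_*&=\{d:\ (Ad)_j=0\text{ for }j\in\cE\cup\cI_+\},\\
\cK&=\{y:\ y_j=0\text{ for }j\in\cE\cup\cI_+,\ \ y_j\le0\text{ for }j\in\cI_0\}.
\end{align*}

\begin{ass}\label{ass:constraints}
The matrix $A$ has full row rank, and $H$ is positive definite on $\cT_*$.
\end{ass}

\begin{defn}[Limiting program]\label{def:qp}
For vectors $g$ and $v$, let $h(g,v)$ be the solution of
\[
\min_h\ g^\top h+\tfrac12h^\top Hh
\quad\text{subject to}\quad Ah+v\in\cK.
\]
Set $h_*=h\big(\G(\psi_m+B^\top\eta),\ \G(B)w_*\big)$.
\end{defn}

Lemma~\ref{lem:qp} shows that $h(g,v)$ is well defined and continuous.

\begin{thm}[Limit of the constrained minimizer]\label{thm:main}
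Let Assumptions~\ref{ass:density} and~\ref{ass:constraints} hold. Suppose that
$\hat m=m$ or, more generally, that $\hat m\pto m$ in $\cM$ and
\begin{equation}\label{eq:common}
d^\top\nabla\rho_{\hat m}(w_*)=0\qquad\text{for all }d\in\cT_*.
\end{equation}
Then \eqref{eq:emp} has a solution with probability tending to one, and every
measurable solution $\hat w$ satisfies
\begin{equation}\label{eq:expansion}
\sqrt T(\hat w-w_*)=h(g_T,v_T)+o_p(1),
\qquad
g_T=\G_T(\psi_m+B^\top\eta),\quad v_T=\G_T(B)w_*.
\end{equation}
Consequently $\hat w\pto w_*$ and $\sqrt T(\hat w-w_*)\wto h_*$. Moreover,
\[
\sqrt T(\hat w-w_*)^\top\mu\wto h_*^\top\mu,
\qquad
\sqrt T\{\rho_m(\hat w)-\rho_m(w_*)\}\wto h_*^\top\nabla\rho_m(w_*).
\]
\end{thm}

Condition \eqref{eq:common} says that changing the measure does not move the
population target. For $\hat m=m$ it follows from \eqref{eq:kkt}.

\begin{rem}
The case $\hat m=m$ contains Theorem~3.3 of \citet{zy2026}. Their score is the
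gradient at $w_*$ of
\[
U_m(w;r)=\int\Big\{z(w,\alpha)+\frac{(X_w-z(w,\alpha))_+}{1-\alpha}\Big\}
\dd m(\alpha).
\]
By Lemma~\ref{lem:deriv}, the integrand is Lipschitz near $w_*$, uniformly in
$\alpha$, and has gradient $\psi_\alpha$ at $w_*$ unless $\alpha=\tau_*$.
Almost surely $\tau_*$ is not an atom of $m$, so
$\nabla_wU_m(w_*;r)=\psi_m(r)$. Since $\G$ vanishes on constants, $h_*$ is
their limit $h_{c,s}$. Their hypotheses of a compact level set and of uniformly
bounded densities are not used here.
\end{rem}

\section{Data-Adaptive Estimation under Elliptical Returns}
\label{sec:adaptive}

We now take the constraints $\mu^\top w=\mu_0$ and $\one^\top w=1$, with $\mu$
replaced by the sample mean in the empirical problem. Thus $B(r)=[r\ \one]^\top$,
$A=[\mu\ \one]^\top$, $b=(\mu_0,1)^\top$ and $\cT_*=\ker A$. Write $\hat w_m$
for a measurable empirical solution with spectral measure $m$.

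\begin{ass}\label{ass:elliptic}
We have $r=\mu+\lambda\Sigma^{1/2}\xi$, where $\Sigma\succ0$,
$\xi\sim{\sf N}(0,I_N)$, and $\lambda>0$ is independent of $\xi$, with law
$P_\lambda$ and $\E\lambda^2=1$. The matrix $A$ has rank two.
\end{ass}

\subsection{The Asymptotic Covariance}

Let $e_1=(1,0)^\top$ and
$A^\dagger=\Sigma^{-1}A^\top(A\Sigma^{-1}A^\top)^{-1}$, and define
\begin{gather*}
w_*=A^\dagger b,\qquad
\sigma=\|\Sigma^{1/2}w_*\|,\qquad
c=e_1^\top(A\Sigma^{-1}A^\top)^{-1}b/\sigma,\\
\ell=A^\dagger e_1,\qquad
P_\perp=(I_N-A^\dagger A)\Sigma^{-1}.
\end{gather*}
Let $\cQ$ be the set of laws on $(0,\infty)$ with finite second moment, with
the Wasserstein metric $W_2$. Given $Q\in\cQ$, take independent
$\lambda\sim Q$ and $Z\sim{\sf N}(0,1)$. The variable $Y=\lambda Z$ has a
continuous, strictly increasing distribution function $F_Y$, so $\tau=F_Y(Y)$
is uniform. For $m\in\cM$, put
\[
\varphi_m(p)=\int\frac{\one\{\alpha<p\}}{1-\alpha}\dd m(\alpha)\in[0,1/u],
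\qquad
\kappa_m=\E[Y\varphi_m(\tau)].
\]
The number $\kappa_m$ is the spectral risk of $Y$. It is positive because $Y$
is centered and nondegenerate. The efficiency functional is
\begin{equation}\label{eq:I}
I(m;c,Q)=\E\bigg[\lambda^2\Big(c+\frac{\varphi_m(\tau)-1}{\kappa_m}\Big)^2\bigg].
\end{equation}
Expanding the square gives the double integral by which \citet{zy2026} define
$I(m;c)$ for $Q=P_\lambda$. Indeed, by symmetry,
$\E[\lambda^2\one\{\tau>\alpha\}]$ is their $\cT(1-\alpha)$.

\begin{prop}\label{prop:cov}
Let Assumptions~\ref{ass:density} and~\ref{ass:elliptic} hold. For every
$m\in\cM$, the portfolio $w_*$ is the unique population solution,
Assumption~\ref{ass:constraints} holds, and $\nabla\rho_m(w_*)$ is orthogonal
to $\ker A$. The limit $h_*$ is centered Gaussian with covariance
\[
\Sigma_{\rm SRM}(m)=\sigma^2\ell\ell^\top+\sigma^2I(m;c,P_\lambda)\,P_\perp,
\qquad P_\perp\succeq0.
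\]
\end{prop}

This is the matrix that \citet{zy2026} denote by $\Sigma(\mu_0,\rho_m)$.

\subsection{Learning the Optimal Measure}

\begin{prop}\label{prop:opt}
For each $(c,Q)\in\R\times\cQ$, the function $I(\cdot\,;c,Q)$ has a unique
minimizer $m(c,Q)$ in $\cM$. The map $(c,Q)\mapsto m(c,Q)$ is continuous.
\end{prop}

The oracle measure is $m_*=m(c,P_\lambda)$. By Proposition~\ref{prop:cov}, it
minimizes $\Sigma_{\rm SRM}$ over $\cM$ in the Loewner order. Let $\hat c$ be
$c$ evaluated at the sample mean and covariance matrix. Given any estimator
$\hat P_\lambda$ of the radial law, the adaptive measure is
$\hat m=m(\hat c,\hat P_\lambda)$. On events of vanishing probability where
these formulas are undefined, $\hat m\in\cM$ may be chosen arbitrarily.

\begin{thm}[Oracle adaptivity]\label{thm:adaptive}
Let Assumptions~\ref{ass:density} and~\ref{ass:elliptic} hold, and suppose that
$W_2(\hat P_\lambda,P_\lambda)\pto0$. Then $\hat w_{\hat m}\pto w_*$,
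\[
\sqrt T(\hat w_{\hat m}-w_*)\wto{\sf N}\big(0,\Sigma_{\rm SRM}(m_*)\big),
\qquad\text{and}\qquad
\sqrt T(\hat w_{\hat m}-\hat w_{m_*})\pto0.
\]
\end{thm}

This contains Theorem~6.2 of \citet{zy2026}. Their hypotheses include ours,
since nonsingularity of their bordered Hessian forces $A$ to have rank two.

\section{Conclusion}
\label{sec:conclusion}

The limit theory for spectral-risk portfolios follows from one linearization of
a sorted sum, together with convexity. In this form, oracle adaptivity is a
special case of the general theorem: any consistent estimator of the spectral
measure is free at first order, provided that it does not move the population
target. The same conclusion holds with inequality constraints and without
ellipticity whenever \eqref{eq:common} is satisfied.

We have not revisited the results of \citet{zy2026} on the shape of the optimal
measure, on the comparison with mean-variance optimization, or on their
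particular estimator of $P_\lambda$. The two main theorems do not depend on
them. Like theirs, our argument keeps $u$ and $N$ fixed.

\appendix

\section{Proofs for Section~\ref{sec:general}}

\subsection{Proof of Lemma~\ref{lem:deriv}}

\begin{proof}
Let $f$ be the constant $1$ or a coordinate of $r$, and set
$\Gamma_f(w,z)=\E[f\one\{X_w>z\}]$. This function is continuous for $w\neq0$ by
dominated convergence, and
$\partial_z\Gamma_f=-p_w(z)\E[f\mid X_w=z]$.

Take a segment $w_s=w+sd$, $0\le s\le1$, that avoids the origin, and let
$z_1<z_2$. The fundamental theorem of calculus, applied along the segment to
$x\mapsto\int_{z_1}^{z_2}\one\{x>z\}\dd z$, gives
\begin{align*}
\int_{z_1}^{z_2}\{\Gamma_f(w+d,z)-\Gamma_f(w,z)\}\dd z
&=-\int_0^1\E\big[f\,d^\top r\,\one\{z_1<X_{w_s}<z_2\}\big]\dd s\\
&=-\int_{z_1}^{z_2}\!\int_0^1p_{w_s}(z)\,\E[f\,d^\top r\mid X_{w_s}=z]\dd s\dd z.
\end{align*}
The two integrands in $z$ are continuous, so they agree. Hence $\Gamma_f$ is
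$C^1$, with $\nabla_w\Gamma_f=-p_w(z)\E[fr\mid X_w=z]$.

The implicit function theorem, applied to $\Gamma_1(w,z)=1-\alpha$, shows that
$z(w,\alpha)$ is $C^1$ with $\nabla_wz=a$. The expression in braces in
\eqref{eq:cvar} is $C^1$ in $(w,z)$, and its $z$-derivative vanishes at
$z(w,\alpha)$. Therefore $(1-\alpha)\nabla C_\alpha(w)=-\Gamma_r(w,z(w,\alpha))$.
Conditioning on $\tau_w$ gives \eqref{eq:grad}, and the chain rule gives the
Hessian. The continuity claims follow from these formulas and from
$\tau_w=1-\Gamma_1(w,X_w)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:linear}}

\begin{proof}
Write $\tau=\tau_{w_T}$, and define
\[
D_0(t)=\G_T\one\{\tau>t\},
\qquad
D_1(t)=-\G_T\big(r\one\{\tau>t\}\big).
\]
By Lemma~\ref{lem:max}, both are $O_p(1)$ uniformly in $t$.

\paragraph{Sorting.}
Almost surely the $T$ losses at $w_T$ are distinct. List the returns as
$r_{(1)},\ldots,r_{(T)}$ in order of increasing loss. This order is the same
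for all $w$ near $w_T$, so every $\hat C_\beta$ is linear there, with
\[
(1-\beta)\nabla\hat C_\beta(w_T)=-\int_\beta^1r_{(\lceil Ts\rceil)}\dd s.
\]
Let $t_\beta$ be the value of $\tau$ at $r_{(\lceil T\beta\rceil)}$. Exactly
$T-\lceil T\beta\rceil$ observations have $\tau>t_\beta$. Hence, uniformly in
$\beta\in[u,1-u]$,
\begin{align*}
\sqrt T(t_\beta-\beta)&=D_0(t_\beta)+O(T^{-1/2}),\\
(1-\beta)\nabla\hat C_\beta(w_T)
&=-\P_T\big(r\one\{\tau>t_\beta\}\big)+O\big(\max_i\|r_i\|/T\big).
\end{align*}
The first line gives $\sup_\beta|t_\beta-\beta|=O_p(T^{-1/2})$. In the second,
$\max_i\|r_i\|=o_p(\sqrt T)$ because $\E\|r\|^2<\infty$.

Set $\Lambda_T(\beta)=\sqrt T\{\nabla\hat C_\beta(w_T)-\nabla C_\beta(w_T)\}$.
Apply \eqref{eq:grad} at the levels $\beta$ and $t_\beta$, and use the uniform
continuity of $a$ near $\{w_*\}\times[u,1-u]$. This gives, uniformly in
$\beta$,
\begin{equation}\label{eq:Lambda}
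\begin{split}
(1-\beta)\Lambda_T(\beta)
&=D_1(t_\beta)-\sqrt T\int_\beta^{t_\beta}a(w_T,s)\dd s+o_p(1)\\
&=D_1(t_\beta)-a_\beta D_0(t_\beta)+o_p(1).
\end{split}
\end{equation}
In particular, $\sup_\beta\|\Lambda_T(\beta)\|=O_p(1)$.

\paragraph{One level.}
Fix $\alpha\in[u,1-u]$, and let $f$ be $1$ or a coordinate of $r$. For
$|t-\alpha|\le\delta$,
\[
f\one\{\tau>t\}
=f\one\{\tau>\alpha+\delta\}+f\one\{|\tau-\alpha|\le\delta\}\one\{\tau>t\}.
\]
We apply Lemma~\ref{lem:max} to the last term. It follows that the root mean
square of
\[
\sup_{|t-\alpha|\le\delta}
\big|\G_T(f\one\{\tau>t\})-\G_T(f\one\{\tau_*>\alpha\})\big|
\]
is at most
\[
\big\|f(\one\{\tau>\alpha+\delta\}-\one\{\tau_*>\alpha\})\big\|_{L^2}
+4\big\|f\one\{|\tau-\alpha|\le\delta\}\big\|_{L^2}.
\]
As $T\to\infty$, we have $\tau\to\tau_*$ pointwise, and $\tau_*$ has no atoms.
By dominated convergence, the limit of this bound is at most
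$5\|f\one\{|\tau_*-\alpha|\le\delta\}\|_{L^2}$, which tends to zero with
$\delta$.

Now let $\hat\alpha\pto\alpha$ be any random level in $[u,1-u]$. Then
$t_{\hat\alpha}\pto\alpha$. By the preceding bound, we may replace
$\one\{\tau>t_{\hat\alpha}\}$ by $\one\{\tau_*>\alpha\}$ in $D_0$ and $D_1$ at
a cost of $o_p(1)$. Thus \eqref{eq:Lambda} and \eqref{eq:score} yield
\begin{equation}\label{eq:onelevel}
\Lambda_T(\hat\alpha)=\G_T\psi_\alpha+o_p(1).
\end{equation}

\paragraph{Mixing over levels.}
Let $\hat\alpha(s)$ and $\alpha(s)$, $0<s<1$, be the quantile functions of
$\hat m$ and $m$. The error to be bounded is
\[
\Big\|\int\Lambda_T\dd\hat m-\G_T\psi_m\Big\|\le\int_0^1\Delta_T(s)\dd s,
\qquad
\Delta_T(s)=\big\|\Lambda_T(\hat\alpha(s))-\G_T\psi_{\alpha(s)}\big\|.
\]
At every continuity point $s$ of $\alpha(\cdot)$ we have
$\hat\alpha(s)\pto\alpha(s)$. So \eqref{eq:onelevel} gives $\Delta_T(s)\pto0$
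for almost every $s$. By Fubini's theorem and bounded convergence,
\[
\E\int_0^1\min\{\Delta_T(s),K\}\dd s\to0\qquad\text{for every }K.
\]
Finally, $\sup_s\Delta_T(s)=O_p(1)$, by \eqref{eq:Lambda} and by
Lemma~\ref{lem:max} applied with $\tau_*$. For large $K$ the truncation is
therefore inactive with probability as close to one as we wish. Hence
$\int_0^1\Delta_T(s)\dd s\pto0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Write $\hat A=\P_TB$, $A^+=A^\top(AA^\top)^{-1}$, and
$M_T(h)=g_T^\top h+\frac12h^\top Hh$. By the central limit theorem, $(g_T,v_T)$
converges in distribution to the argument of $h$ in Definition~\ref{def:qp}.

By \eqref{eq:common}, there is an $\hat\eta$ that vanishes on $\cI_0$ and
satisfies $\nabla\rho_{\hat m}(w_*)+A^\top\hat\eta=0$. Since
$\nabla C_\alpha(w_*)$ is continuous in $\alpha$, we have
$\hat\eta=-(A^+)^\top\nabla\rho_{\hat m}(w_*)\pto\eta$. We may thus work on the
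event, of probability tending to one, that $\hat A$ has full row rank and
$\hat\eta_j\ge\eta_j/2$ for all $j\in\cI_+$.

\paragraph{The local Lagrangian.}
Consider the convex function
\[
\Phi_T(h)=T\big\{\hat\rho_{\hat m}(w_*+h/\sqrt T)-\hat\rho_{\hat m}(w_*)\big\}
+\sqrt T\,\hat\eta^\top\hat Ah.
\]
Fix $h$ and put $w_T=w_*+h/\sqrt T$. Almost surely,
\begin{align*}
\nabla\Phi_T(h)
={}&\sqrt T\{\nabla\hat\rho_{\hat m}(w_T)-\nabla\rho_{\hat m}(w_T)\}\\
&+\sqrt T\{\nabla\rho_{\hat m}(w_T)-\nabla\rho_{\hat m}(w_*)\}
+\G_T(B)^\top\hat\eta.
\end{align*}
The first term is $\G_T\psi_m+o_p(1)$ by Proposition~\ref{prop:linear}. The
second is $Hh+o_p(1)$, because $\nabla^2C_\alpha(w)$ is jointly continuous and
$\hat m\pto m$. Hence $\nabla\Phi_T(h)=g_T+Hh+o_p(1)$ for each fixed $h$.

The convex function $s\mapsto\Phi_T(sh)-s\,g_T^\top h$ vanishes at $0$. Its
value at $1$ therefore lies between the left and right Riemann sums of its
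derivative on the grid $\{0,1/n,\ldots,1\}$. These sums converge in probability
to $\frac12(1\mp1/n)h^\top Hh$. Since $n$ is arbitrary,
$\Phi_T(h)-g_T^\top h\pto\frac12h^\top Hh$. Lemma~\ref{lem:convex} now gives
\begin{equation}\label{eq:quadratic}
\sup_{\|h\|\le R}|\Phi_T(h)-M_T(h)|\pto0\qquad\text{for every }R.
\end{equation}
The same then holds for any random radius $R=O_p(1)$.

\paragraph{A feasible candidate.}
Call $h$ feasible if $w_*+h/\sqrt T$ is feasible for \eqref{eq:emp}, and put
$y(h)=\hat Ah+v_T$. The constraints indexed by the rows of $B$ say that
$y_j(h)=0$ on $\cE$ and $y_j(h)\le0$ on $\cI_+\cup\cI_0$. Up to an additive
constant, $T$ times the objective of \eqref{eq:emp} is the convex function
$J_T(h)=\Phi_T(h)-\sqrt T\,\hat\eta^\top y(h)$. For feasible $h$,
\begin{equation}\label{eq:penalty}
J_T(h)=\Phi_T(h)+\sqrt T\sum_{j\in\cI_+}\hat\eta_j\,|y_j(h)|.
\end{equation}

Let $h_T=h(g_T,v_T)$, which is $O_p(1)$ by Lemma~\ref{lem:qp}. Set
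\[
\tilde h_T=h_T+\hat A^\top(\hat A\hat A^\top)^{-1}(A-\hat A)h_T=h_T+o_p(1).
\]
Then $y(\tilde h_T)=Ah_T+v_T\in\cK$. The constraints that are slack at $w_*$
hold at $w_*+\tilde h_T/\sqrt T$ with probability tending to one, by the law of
large numbers. On that event $\tilde h_T$ is feasible, and
$J_T(\tilde h_T)=\Phi_T(\tilde h_T)$.

\paragraph{Comparison on a sphere.}
Fix $\varepsilon>0$. Let $\cS_T$ be the set of feasible $h$ with
$\|h-\tilde h_T\|=\varepsilon$ and $J_T(h)\le J_T(\tilde h_T)$. The following
estimates are uniform over $h\in\cS_T$.

By \eqref{eq:quadratic}, both $\Phi_T(h)$ and $\Phi_T(\tilde h_T)$ are
$O_p(1)$. So \eqref{eq:penalty} forces $y_j(h)=O_p(T^{-1/2})$ for $j\in\cI_+$.
Thus $y(h)$, and with it $Ah+v_T$, lies within $o_p(1)$ of $\cK$. Correcting
$h$ by $A^+$ times the discrepancy gives a point $h'=h+o_p(1)$ with
$Ah'+v_T\in\cK$. By \eqref{eq:penalty}, \eqref{eq:quadratic} and
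Lemma~\ref{lem:qp},
\[
0\ \ge\ \Phi_T(h)-\Phi_T(\tilde h_T)
\ =\ M_T(h')-M_T(h_T)+o_p(1)
\ \ge\ \theta\varepsilon^2+o_p(1).
\]
Hence $\cS_T$ is empty with probability tending to one.

When $\cS_T$ is empty, convexity of $J_T$ and of the feasible set shows that
every feasible $h$ with $\|h-\tilde h_T\|\ge\varepsilon$ has
$J_T(h)>J_T(\tilde h_T)$. The minimum is then attained, and every minimizer is
within $\varepsilon$ of $\tilde h_T$. This proves \eqref{eq:expansion}. The
remaining claims follow from continuity of $h(\cdot,\cdot)$ and the delta
method.
\end{proof}

\subsection{Auxiliary Lemmas}
\label{app:aux}

Doob's inequality states that $\E\max_{k\le T}S_k^2\le4\,\E S_T^2$ for the
partial sums $S_k$ of independent, centered, square-integrable variables. We
combine it with the usual symmetrization argument
\citep[Section~2.3]{vdvw1996}.

\begin{lem}\label{lem:max}
Let $f$ and $\tau$ be real measurable functions of $r$, with $\P f^2<\infty$.
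Then
\[
\E\sup_{t\in\R}\big|\G_T(f\one\{\tau>t\})\big|^2\le16\,\P f^2.
\]
\end{lem}

\begin{proof}
Write $f_t=f\one\{\tau>t\}$. The supremum is measurable by right-continuity in
$t$. Let $r_i'$ be an independent copy of the sample, and let $\epsilon_i$ be
independent random signs. By Jensen's inequality, the symmetry of
$f_t(r_i)-f_t(r_i')$, and the bound $(x-y)^2\le2x^2+2y^2$,
\[
\E\sup_t|\G_Tf_t|^2
\le\frac1T\,\E\sup_t\Big|\sum_i\epsilon_i\{f_t(r_i)-f_t(r_i')\}\Big|^2
\le\frac4T\,\E\sup_t\Big|\sum_i\epsilon_if_t(r_i)\Big|^2.
\]
Condition on the sample and order it by decreasing $\tau$. Each sum on the
right is then a partial sum of the independent centered variables
$\epsilon_if(r_i)$. Doob's inequality bounds the conditional expectation of the
supremum by $4\sum_if(r_i)^2$. Taking expectations completes the proof.
\end{proof}

\begin{lem}[Convexity lemma; \citealp{andersen1982,pollard1991}]
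\label{lem:convex}
If random convex functions on $\R^N$ converge in probability at each point to a
finite nonrandom function, then the convergence is uniform on compact sets, in
probability.
\end{lem}

\begin{lem}\label{lem:qp}
Under Assumption~\ref{ass:constraints}, the program in Definition~\ref{def:qp}
has a unique solution $h(g,v)$, which is continuous in $(g,v)$. There is a
$\theta>0$, independent of $(g,v)$, such that the objective at any feasible $h$
exceeds its minimum by at least $\theta\|h-h(g,v)\|^2$.
\end{lem}

\begin{proof}
Substitute $h=k-A^+v$, with $A^+=A^\top(AA^\top)^{-1}$. Then $k$ ranges over
the fixed closed convex cone $\{k:Ak\in\cK\}\subset\cT_*$. On $\cT_*$, the
formula $\|k\|_H^2=k^\top Hk$ defines a Euclidean norm. Up to a constant, the
objective is $\frac12\|k-x\|_H^2$, where $x\in\cT_*$ depends linearly on
$(g,v)$. The solution is therefore the projection $\Pi x$ of $x$ onto the cone.
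It is unique and continuous in $x$, and every $k$ in the cone satisfies
$\|k-x\|_H^2\ge\|\Pi x-x\|_H^2+\|k-\Pi x\|_H^2$.
\end{proof}

\section{Proofs for Section~\ref{sec:adaptive}}

\subsection{Proof of Proposition~\ref{prop:cov}}

\begin{proof}
The loss $X_w$ has the law of $-w^\top\mu+\|\Sigma^{1/2}w\|\,Y$, so
\[
\rho_m(w)=-w^\top\mu+\kappa_m\|\Sigma^{1/2}w\|.
\]
As $\kappa_m>0$, the unique minimizer on $\{Aw=b\}$ is $w_*=A^\dagger b$. Put
$\gamma=\Sigma w_*/\sigma$. Then $\gamma=c\mu+c'\one$ for some $c'$, and
\[
\nabla\rho_m(w_*)=-\mu+\kappa_m\gamma,
\qquad
H=\frac{\kappa_m}{\sigma}(\Sigma-\gamma\gamma^\top).
\]
The gradient lies in the row space of $A$, and the multiplier of the return
constraint is $\eta_1=1-c\kappa_m$. Since $\gamma\perp\ker A$, the matrix $H$
is positive definite on $\ker A$. Also, $\gamma^\top h$ is constant on
$\{Ah+v=0\}$, so we may replace $H$ by $(\kappa_m/\sigma)\Sigma$ in
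Definition~\ref{def:qp}. Solving that program gives
\begin{equation}\label{eq:linearh}
h(g,v)=-A^\dagger v-\frac{\sigma}{\kappa_m}P_\perp g.
\end{equation}
Note that $P_\perp$ annihilates $\mu$, $\one$ and $\gamma$, and that
$P_\perp=P_\perp\Sigma P_\perp\succeq0$.

Take $Z=-w_*^\top\Sigma^{1/2}\xi/\sigma$ and $Y=\lambda Z$. Then
$X_{w_*}=-\mu_0+\sigma Y$ and $\tau_*=\tau$. Gaussian regression of
$-\Sigma^{1/2}\xi$ on $Z$ gives
\[
\mu-r=Y\gamma+\lambda\zeta,
\qquad
\zeta\sim{\sf N}(0,\Sigma-\gamma\gamma^\top)\ \text{ independent of }(\lambda,Z).
\]
Hence $P_\perp r=-\lambda P_\perp\zeta$. Furthermore,
$a_\alpha=\nabla_wz(w_*,\alpha)=-\mu+F_Y^{-1}(\alpha)\gamma$, so
$P_\perp a_\alpha=0$. By \eqref{eq:score},
\[
P_\perp(\psi_m+B^\top\eta)=\{\varphi_m(\tau)-\eta_1\}\,\lambda P_\perp\zeta,
\qquad
\G(B)w_*=-\sigma\,\G(Y)\,e_1.
\]
Substituting into \eqref{eq:linearh}, we obtain
\[
h_*=\sigma\,\G\Big[Y\ell
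-\Big(c+\frac{\varphi_m(\tau)-1}{\kappa_m}\Big)\lambda P_\perp\zeta\Big].
\]
The two terms in brackets are uncorrelated, because $\zeta$ is centered and
independent of $(\lambda,Z)$. Since $\operatorname{Var}(Y)=1$ and
$\operatorname{Var}(P_\perp\zeta)=P_\perp$, the covariance is as claimed.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:opt}}

\begin{proof}
We first show that $I$ is jointly continuous. Let $(m_n,c_n,Q_n)\to(m,c,Q)$.
Couple the radial variables so that $\lambda_n\to\lambda$ in $L^2$, and use the
same $Z$ throughout. Then $Y_n\to Y$ in $L^2$. Since $F_Y$ is continuous,
$F_{Y_n}\to F_Y$ uniformly, and so $\tau_n\pto\tau$.

Weak convergence gives $\varphi_{m_n}(p_n)\to\varphi_m(p)$ whenever $p_n\to p$
and $p$ is not an atom of $m$. As $\tau$ is uniform, it follows that
$\varphi_{m_n}(\tau_n)\pto\varphi_m(\tau)$. These variables are bounded by
$1/u$, and $\lambda_n^2\to\lambda^2$ in $L^1$. Hence the corresponding values
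of $\kappa$ converge to $\kappa_m>0$, and then the values of \eqref{eq:I}
converge. Since $\cM$ is compact, a minimizer exists.

For uniqueness, put $G_m=(\varphi_m(\tau)-1)/\kappa_m$, so that
$I=\E[\lambda^2(c+G_m)^2]$. Let $m_1$ and $m_2$ be minimizers. Both $\varphi_m$
and $\kappa_m$ are affine in $m$, so the mixture
\[
m=\frac{\kappa_{m_2}m_1+\kappa_{m_1}m_2}{\kappa_{m_1}+\kappa_{m_2}}
\qquad\text{has}\qquad
G_m=\frac{G_{m_1}+G_{m_2}}2.
\]
Strict convexity of the square and $\lambda>0$ force $G_{m_1}=G_{m_2}$ almost
surely. On $\{\tau<u\}$ this reads $\kappa_{m_1}=\kappa_{m_2}$. Therefore
$\varphi_{m_1}=\varphi_{m_2}$ almost everywhere. These are the distribution
functions of the measures $\mathrm{d}m_i(\alpha)/(1-\alpha)$, so $m_1=m_2$.

Finally, let $(c_n,Q_n)\to(c,Q)$. By joint continuity, every limit point of
$m(c_n,Q_n)$ minimizes $I(\cdot\,;c,Q)$. Compactness and uniqueness give
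$m(c_n,Q_n)\to m(c,Q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:adaptive}}

\begin{proof}
The number $c$ is a continuous function of $(\mu,\Sigma)$, and
$\Sigma=\operatorname{Var}(r)$. The law of large numbers gives $\hat c\pto c$,
and Proposition~\ref{prop:opt} then gives $\hat m\pto m_*$. By
Proposition~\ref{prop:cov}, Assumption~\ref{ass:constraints} holds for $m_*$,
and \eqref{eq:common} holds for every value of $\hat m$.
Theorem~\ref{thm:main} therefore applies to both $\hat w_{\hat m}$ and
$\hat w_{m_*}$, with the same leading term in \eqref{eq:expansion}.
Proposition~\ref{prop:cov} identifies their common limit.
\end{proof}

\end{document}
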